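\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem*{conventions}{Conventions}
\def\A{\mathbb A}\def\P{\mathbb P}\def\Q{\mathbb Q}\def\Z{\mathbb Z}
\def\1{\mathbf 1}\def\O{\mathcal O}\def\id{\mathrm{id}}
\def\fX{\mathfrak X}\def\fY{\mathfrak Y}\def\fV{\mathfrak V}
\def\fr{\mathfrak r}\def\ft{\mathfrak t}\def\fl{\mathfrak l}
\def\fc{\mathfrak c}\def\fp{\mathfrak p}
\def\br#1{\langle #1\rangle}
\DeclareMathOperator{\GW}{GW}\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Res}{Res}\DeclareMathOperator{\ord}{ord}
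\DeclareMathOperator{\ind}{ind}\DeclareMathOperator{\Spec}{Spec}

\title{A local quadratic trace formula for arbitrary endomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Over a field of characteristic zero, we express the Grothendieck--Witt valued trace of any endomorphism of a smooth proper scheme as an Euler characteristic integral. The domain of integration is a smooth scheme projective over the fixed scheme, which may be singular and nonreduced. Above each fixed point, the domain and the integrand are determined by the formal germ of the endomorphism. When the fixed scheme is smooth, we also obtain a closed formula in every characteristic. These results extend Hoyois's formula for regular fixed points.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and examples}

Consider a smooth proper scheme $X$ over a base $B$, a $B$-morphism $f\colon X\to X$, and its fixed scheme $X^f$. The motivic spectrum $\Sigma^\infty_+X$ is dualizable, so $f$ has a trace in $\End(\1_B)$. Over a field $k$, this ring is the Grothendieck--Witt ring $\GW(k)$ \cite{Morel}, and the rank of the trace is the $\ell$-adic Lefschetz number. For $q\colon Y\to B$ smooth and proper and $\omega\in\End(\1_Y)$, write $\int_Y\omega\,d\chi=\tr(q_\sharp\omega)$. An automorphism $\phi$ of a vector bundle on $Y$, for instance a unit, defines an element $\br\phi\in\End(\1_Y)$.

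\begin{theorem}[{Hoyois \cite[Theorem 1.3]{Hoyois}}]\label{thm:hoyois}
Suppose that $X^f$ is smooth over $B$ and that the endomorphism $\phi$ of its normal bundle induced by $\id-df$ is invertible. Then $\tr(\Sigma^\infty_+f)=\int_{X^f}\br\phi\,d\chi$.
\end{theorem}

Fixed points satisfying these two conditions are called \emph{regular}. Our aim is to remove both conditions. Over a field, the characteristic polynomial of $df$ is locally constant on the proper scheme $X^f_{\mathrm{red}}$. The product of the nonzero eigenvalues of $\id-df$ is therefore a unit $d_f$ on $X^f_{\mathrm{red}}$, equal to $\det\phi$ in the regular case. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $k$ be a field of characteristic zero. To every endomorphism $f$ of a smooth proper $k$-scheme $X$ one can attach a smooth $k$-scheme $Y_f$, a projective morphism $Y_f\to X^f$, and a locally constant function $c_f\colon Y_f\to\GW(\Q)$, with the following properties.
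\begin{enumerate}
\item In $\GW(k)$,
\[\tr(\Sigma^\infty_+f)=\int_{Y_f}c_f\br{d_f}\,d\chi.\]
\item Let $x$ and $x'$ be closed fixed points of $(X,f)$ and $(X',f')$. Every $k$-isomorphism $\widehat\O_{X,x}\simeq\widehat\O_{X',x'}$ intertwining $f$ and $f'$ lifts to an isomorphism between the base changes of $(Y_f,c_f)$ and $(Y_{f'},c_{f'})$ to these rings.
\item Over a regular component of $X^f$, we have $Y_f=X^f$ and $c_f=1$.
\end{enumerate}
\end{theorem}

The essential point is the locality (2), without which (1) would say little. The identity (1) holds integrally, so it also determines the torsion information that the real and complex realizations lose. The pair $(Y_f,c_f)$ is constructed explicitly from a fixed algorithm for resolution of singularities; no uniqueness is claimed. Theorem~\ref{thm:main} is proved in \S\ref{sec:proof}. On ranks, the construction simplifies to a sum of determinants, formula \eqref{eqn:mu}, and gives:

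\begin{corollary}\label{cor:rank}
Let $k$ be algebraically closed of characteristic zero. There is a Zariski constructible function $\mu_f\colon X^f(k)\to\Z$, whose value at $x$ depends only on $(\widehat\O_{X,x},f^*)$, such that
\[\sum_i(-1)^i\tr(f^*\vert H^i(X,\Q_\ell))=\sum_{n\in\Z}n\,\chi(\mu_f^{-1}(n)).\]
It equals $1$ on regular components, and the length of $\O_{X^f,x}$ at an isolated fixed point $x$.
\end{corollary}

When $X^f$ is smooth, there is no need to modify it. In \S\ref{sec:smooth} we prove the following extension of Theorem~\ref{thm:hoyois} over an arbitrary base.

\begin{theorem}\label{thm:smooth}
Suppose that $X^f$ is smooth over $B$ and that $\phi=\phi_0\oplus\phi_1$ with $\phi_0$ nilpotent and $\phi_1$ invertible. Then
\[\tr(\Sigma^\infty_+f)=\int_{X^f}\br{\phi_1}\,d\chi.\]
If $B$ is the spectrum of a field, of any characteristic, such a decomposition always exists.
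\end{theorem}

Let us compare with earlier work. Jin \cite{Jin} defines motivic local terms for general correspondences, relates them to local degrees and Euler classes with support, and computes them in the contracting case. The local degree at an isolated zero is computed in \cite{KW}. These local terms are attached to whole connected components of $X^f$. For integer-valued traces, S.~Saito \cite{Saito} treats arbitrary fixed schemes on surfaces (see also \cite{IU}), and Ike, Matsui and Takeuchi \cite{IMT} obtain Euler integrals over smooth fixed components without normal eigenvalue $1$. The shape of Corollary~\ref{cor:rank} is suggested by Behrend's theorem \cite{Behrend}. That theorem requires a symmetric obstruction theory, which $X^f$ does not have in general.

The proof of Theorem~\ref{thm:main} replaces $f$ by a vector field $v$ on a formal center manifold and compares $v$ with a radial field. The difference of their indices is concentrated where the two fields are parallel, and there one repeats the comparison in a bundle of smaller rank. This induction goes back to Morse \cite{Morse}, and the resulting sum over strata resembles A'Campo's formula \cite{ACampo}. The new ingredient is a tower of blowups, depending only on $v$, that controls the parallel loci for all our choices of radial fields (Lemma~\ref{lem:key}). It requires resolving ideals, but not resolving the singularities of $v$.

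\begin{example}[Multiple fixed curves]
For $e\geq2$, the germs $(x,z)\mapsto(x,z+z^e)$ and $(x,z)\mapsto(x+z^e,z)$ have the same fixed scheme. Formula \eqref{eqn:mu} gives $\mu_f=e$ for the first and $\mu_f=1$ for the second (Example~\ref{ex:tower}). These are curves of Saito's types I and II. Unlike Behrend's function, $\mu_f$ is thus not an invariant of the scheme $X^f$.
\end{example}

\begin{example}[Limits on the base]
Theorem~\ref{thm:main} fails over discrete valuation rings and over imperfect fields. The map $z\mapsto(z+t)/(z+1)$ of $\P^1$ over $\Q[[t]]$ has fixed scheme $z^2=t$. The map $z\mapsto t/z^{p-1}$ over $\mathbb F_p(t)$ has fixed scheme $z^p=t$. No nonempty scheme smooth and proper over the base maps to either one, whereas the traces have ranks $2$ and $p$. We do not know whether Theorem~\ref{thm:main} holds over perfect fields of positive characteristic.
\end{example}

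\begin{conventions}
The field $k$ has characteristic zero, except in \S\ref{sec:smooth}. Differentials on formal schemes are continuous differentials over $k$. A \emph{boundary} is an ordered family of smooth divisors, not necessarily connected, with simple normal crossings.
\end{conventions}

\section{Review of Euler classes}\label{sec:review}

We need two formulas in twisted stable cohomotopy, valid over any base. Let $p\colon X\to B$ be smooth and proper, let $\Delta$ be its diagonal, and let $\gamma=(f,\id)$ be the graph of $f$. The class $\gamma_*(1)$ is supported on the graph and twisted by $\pi_1^*T_X$. Then
\begin{align}
\tr(\Sigma^\infty_+f)&=p_*\Delta^*\gamma_*(1),\label{eqn:trace}\\
\int_X\omega\,d\chi&=p_*(\omega\cdot e(T_X)).\label{eqn:GB}
\end{align}
The first is the content of the diagrams (4.1)--(4.4) of \cite{Hoyois}, where no hypothesis is made on $f$. The second is diagram (4.6) there, with the identification of the Euler class given in Remark 4.7; for $\omega=1$ see also \cite{Levine,DJK}.

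Over $k$ we evaluate these classes in the theory represented by the Milnor--Witt ring spectrum $\underline K^{\mathrm{MW}}_*$, whose unit induces Morel's isomorphism $\End(\1_k)\simeq\GW(k)$. For $J$ a regular noetherian $k$-scheme of finite dimension, $J'\subset J$ a subscheme, and $F\subset J$ locally closed, we write $H^p(J,J')$ and $H^p_F(J)$ for its cohomology groups. The weight and the twist are omitted from the notation. Twists are line bundles, and squares may be cancelled. A unit $u$ gives classes $[u]$ and $\br u=1+\eta[u]$ in $H^0$, and units on $F$ act on $H^*_F(J)$.

This theory is invariant under vector bundle torsors. Projective morphisms of regular schemes have Gysin maps. They commute with boundary maps and satisfy the composition, projection, base change and excess formulas \cite{DJK}. Purity holds for closed immersions of regular $k$-schemes \cite[Appendix C]{DFJK}. By stratifying supports, one deduces:
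\begin{itemize}
\item $H^p_F(J)=0$ for $p<\operatorname{codim}F$. In particular, $H^0(J)$ injects into the Milnor--Witt $K$-theory of the generic points.
\item If $J$ is smooth and affine, $H^*_F(J)$ is unchanged when $\O(J)$ is completed along a closed subset $F$.
\end{itemize}

Let $V$ be a vector bundle of rank $r$ on $J$, with a nowhere vanishing section $s$ over an open subset $J'$. Pulling back the Thom class along
\[J/J'\simeq V/s(J')\longrightarrow V/(V-0)\]
gives the relative Euler class $e(V,s)\in H^r(J,J')$. If $s$ extends to $J$, this is the usual Euler class with support. For an automorphism $g$ of $V$ we have $e(V,gs)=\br{\det g}e(V,s)$. We normalize boundary maps $\partial$ so that they are right linear and $\partial[z]=e(\O,z)$. Four lemmas on these classes are proved in Appendix~\ref{app}.

\section{The center manifold and its blowups}\label{sec:tower}

Fix a connected component $Z$ of the scheme $X^f$. Let $\widehat X$ be the completion of $X$ along $Z$, and $I$ the ideal of $Z$. The characteristic polynomial of $df$ on $Z_{\mathrm{red}}$ has coefficients in the finite field extension $L=\O(Z_{\mathrm{red}})$ of $k$. Let $m$ be the multiplicity of its root $1$, and let $d=d_f\in L^\times$. Put $\tau=1-f^*$. We begin with a formal version of a standard construction in dynamics.

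\begin{lemma}\label{lem:center}
There is an $f$-stable closed formal subscheme $\fX\subset\widehat X$ containing $Z$, smooth of dimension $m$, on whose structure sheaf $\tau$ is topologically nilpotent. For a closed point $x\in Z$, the ring $\widehat\O_{\fX,x}$ is the largest $f^*$-equivariant quotient of $\widehat\O_{X,x}$ on which $\tau$ is topologically nilpotent.
\end{lemma}

\begin{proof}
The rule $da\mapsto\tau a$ defines an $f^*$-equivariant surjection $\theta\colon\Omega_X|_Z\to I/I^2$. A nonzero polynomial over $k$ kills $f^*$ on $\Omega_X|_Z$. The same is then true on its symmetric powers, on $I^j/I^{j+1}$, and on $\O/I^j$. So $\O/I^j$ is the sum of a part where $\tau$ is nilpotent and a part where $\tau$ is invertible. The latter lies in $I/I^j$ and is the image of a power of $\tau$. Since $f^*\equiv\id$ modulo $I$, this power is a differential operator. The ideal generated by its image is therefore coherent, and its formation commutes with completion at a point. Let $\fc$ be the limit of these ideals, and let $\fX$ be its zero locus.

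To check smoothness we may take $k$ algebraically closed. Choose coordinates of $\widehat\O_{X,x}$ that are topological generalized eigenvectors of $f^*$. Generalized eigenvalues multiply, so a monomial of eigenvalue $\neq1$ is divisible by a coordinate of eigenvalue $\neq1$. These coordinates thus generate $\fc\widehat\O_{X,x}$, and there are $m$ others.
\end{proof}

On $\fX$ we have the vector field
\[v=-\log f^*=\sum_{j\geq1}\tau^j/j.\]
Modulo $I^2$, the map $v\colon\Omega_\fX\to I\O_\fX$ is the composite of $\theta$ with a unipotent automorphism of $\Omega_\fX|_Z$. The zero scheme of $v$ is therefore $Z$.

Next we explain how to integrate over formal schemes. Choose a vector bundle torsor over $X\times X$ with affine total space \cite[\S4]{Weibel}, and let $\tilde X\to X$ be its restriction to the diagonal. Let $X^\sharp$ be the spectrum of the completion of $\O(\tilde X)$ along $Z$. By Hensel's lemma it is an $L$-scheme.

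Let $\fV$ be a smooth formal scheme projective over $\widehat X$; this includes smooth schemes projective over $Z$. By Grothendieck's existence theorem, $\fV\times_X\tilde X$ is the completion of a regular scheme projective over $X^\sharp$. A \emph{model} of $\fV$ is an affine scheme $J$ that is an iterated vector bundle torsor over this scheme. Coherent sheaves and closed subschemes of $\fV$ pull back to $J$, where they keep their names. In particular, \emph{tangent and cotangent bundles always come from $\fV$ and are never those of $J$}. If $W\subset J$ is the preimage of $Z$, then on classes of degree and weight $\dim\fV$, twisted by $\det\Omega_\fV$, we define
\[\deg\colon H^{\dim\fV}_W(J)\xrightarrow{\br d}H^{\dim\fV}_W(J)\to H^*_Z(X^\sharp)\simeq H^*_Z(X)\xrightarrow{p_*}\GW(k).\]
The second arrow is given by homotopy invariance and the Gysin map. Note that the factor $\br d$ is included in $\deg$. If $V$ is a smooth scheme projective over $Z$, then \eqref{eqn:GB} gives
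\[\deg e(T_V)=\int_V\br d\,d\chi=:\chi_d(V).\]

\begin{proposition}\label{prop:center}
The trace of $\Sigma^\infty_+f$ is the sum over $Z$ of the classes $\ind_Z=\deg e(T_\fX,v)$.
\end{proposition}

\begin{proof}
The conormal bundle of the graph is identified with $\pi_1^*\Omega_X$ by $da\mapsto\pi_1^*a-\pi_2^*f^*a$. On the affine torsor over $X\times X$, lift this to a map from $\pi_1^*\Omega_X$ to the ideal of the graph. Near the graph, $\gamma_*(1)$ is the Euler class of the resulting section. By \eqref{eqn:trace}, the contribution of $Z$ is thus the pushforward of $e(T_X,s)$, where $s\colon\Omega_X\to I$ is a lift of $\theta$ on $X^\sharp$.

Let $\iota\colon M\hookrightarrow X^\sharp$ be defined by $\fc$; this is a model of $\fX$. By completeness we can write $\Omega_X=\Omega_0\oplus\Omega_1$ on $X^\sharp$, with $\Omega_1|_M=\fc/\fc^2$. Lift $v$ to a map $\Omega_0\to I$, and the identity of $\fc/\fc^2$ to a map $\Omega_1\to\fc$. Together they form a surjection $s'\colon\Omega_X\to I$ with $e(T_X,s')=\iota_*e(T_\fX,v)$.

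Modulo $I^2$ we have $s=s'\bar g$, where $\bar g$ is an endomorphism of $\Omega_X|_Z$ that acts by $\tau$ on $\Omega_1|_Z$ and unipotently on the quotient. Since $\Omega_X$ is projective and $s'$ is surjective, $\bar g$ lifts to an endomorphism $g$ with $s=s'g$. Its determinant is $d$ on $Z_{\mathrm{red}}$. Hence $g$ is invertible, $\det(g)/d$ is a square by completeness, and $e(T_X,s)=\br d\,e(T_X,s')$.
\end{proof}

The component $Z$ is regular exactly when $Z=\fX$, that is, when $v=0$. In that case $\ind_Z=\chi_d(Z)$, and we put $Y_f=Z$ and $c_f=1$ over $Z$. From now on we assume $v\neq0$. Since $\fX$ is connected and regular, $I\O_\fX$ then has no zero stalk.

We use Temkin's desingularization \cite[Theorems 1.1.6 and 1.1.13]{Temkin}. It takes a quasi-excellent scheme or formal scheme over $\Q$ with an ordered family of Cartier divisors, and produces by blowups a regular one with a boundary. It is an isomorphism over the locus where the scheme is regular and the family is already a boundary, and it is functorial for regular morphisms. To \emph{resolve} a fractional ideal that is trivial off the boundary means to blow it up, pull back the boundary, and apply this functor.

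Let $\fY_0$ be the desingularization of the blowup of $\fX$ along $I$, with its exceptional divisor, and let $\fr_0=I\O_{\fY_0}$. Suppose that $j<m$ and that $\fY_j$ and the invertible ideal $\fr_j$ are defined. The field $v$ has poles along the boundary of $\fY_j$ at worst. For a local generator $\rho_j$ of $\fr_j$, set
\begin{equation}\label{eqn:tower}
\ft_j=v(\Omega_{\fY_j}),\qquad \fl_j=\ft_j+\bigl(v(\rho_j)/\rho_j\bigr),\qquad \fr_{j+1}=\fr_j+\ft_j\fl_j^{-1}.
\end{equation}
The fractional ideals $\ft_j$ and $\fl_j$ are trivial off the boundary. Changing $\rho_j$ changes $v(\rho_j)/\rho_j$ by a section of $\ft_j$, so $\fl_j$ is well defined. We first resolve $\fl_j$, so that the last formula makes sense, and then resolve $\fr_{j+1}$. The result is $\fY_{j+1}$. Finally, $\fY\to\fY_m$ is obtained by resolving the product of the ideals of the pairwise intersections of the boundary divisors.

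We extend all these ideals to $\fY$, where $\ft_0\subset\ft_1\subset\dotsb$. Let $D$ be the boundary of $\fY$ and $W_j$ the support of $\fr_j$, so that $D=W_0\supset W_1\supset\dots\supset W_m$. The class of $v(\rho_j)/\rho_j$ is a canonical generator $\ell_j$ of the line bundle $\fl_j|_{W_{j+1}}$.

\begin{definition}
The \emph{type} of an irreducible component of $D$ is the largest $j$ such that it lies in $W_j$. For $1\leq n\leq m$, an \emph{$n$-stratum} is a connected component $S$ of $D_0\cap\dots\cap D_{n-1}$, where $D_i$ is an irreducible component of type $i$ for $i<n-1$, and $D_{n-1}$ is one of type at least $n$. We let $S^\circ\subset S$ be the complement of the other components of $D$, and we put
\[r_S=(\ord_{D_i}\fl_j)_{0\leq i,j<n}.\]
\end{definition}

The function in Corollary~\ref{cor:rank} will be
\begin{equation}\label{eqn:mu}
\mu_f(x)=1+\sum_{n=1}^m\ \sum_{n\text{-strata }S}\det(r_S)\,\chi(S^\circ_x),
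\end{equation}
where $S^\circ_x$ is the fiber over $x$. On regular components the sum is empty.

\begin{example}\label{ex:tower}
Let $m=2$ and $e\geq2$. For $v=z^e\partial_z$ we have $\ft_0=(z^e)$, $\fl_0=(z^{e-1})$ and $\fr_1=(z)$, so \eqref{eqn:mu} equals $1+(e-1)$. For $v=z^e\partial_x$ we have $\ft_0=\fl_0$, and there are no strata.

Strata with $n>1$ are needed. The field $v=x^2\partial_x+(xy+y^2)\partial_y$ has a zero of multiplicity $4$. With minimal resolutions, the $1$-strata contribute $1$ above each of the invariant directions $x=0$ and $y=0$. The remaining $1$ comes from a $2$-stratum above $y=0$, for which $r_S=\left(\begin{smallmatrix}1&1\\4&5\end{smallmatrix}\right)$.
\end{example}

\section{Proof of the main theorem}\label{sec:proof}

Fix a model $J$ of $\fY$ and let $J^\circ=J-W_0$. On $J^\circ$ the tangent bundles of all the stages agree, and $v$ vanishes nowhere. Let $E_j\subset J$ be the union of the components of type $j$, and set
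\[\Sigma_n=E_0\cap\dots\cap E_{n-1}\cap W_n.\]
Since $J$ is affine, we can choose on it sections $\omega_j$ of $\Omega_{\fY_j}(\log)$, for $0\leq j\leq m$, congruent to $d\rho_j/\rho_j$ modulo $\Omega_{\fY_j}$. Off $W_j$, the form $\omega_j$ lies in $\Omega_{\fY_j}$. For $j<m$ put $\lambda_j=\omega_j(v)$. Then $\fl_j=\ft_j+(\lambda_j)$, and $\lambda_j$ restricts to $\ell_j$ on $W_{j+1}$.

\begin{lemma}
There are sections $\xi_j$ of $T_{\fY_m}(-\log)$ on $J$ such that, at every point of $W_j$, we have $\omega_j(\xi_j)=1$ and the image of $\xi_j$ in $T_{\fY_m}$ vanishes.
\end{lemma}

\begin{proof}
The conditions are affine linear and $J$ is affine, so it is enough to satisfy them locally on the reduced scheme $W_j$. Locally on $\fY_m$, write $\fr_j=(\prod z_a^{e_a})$, with coordinates $z_a$ and all $e_a>0$. Locally on $\fY$ the ideals $(z_a,z_b)$ are principal, so some $z_a$ is divisible by all the others. This $z_a$ vanishes on $W_j$, and $e_a^{-1}z_a\partial_{z_a}$ is a solution.
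\end{proof}

For $i>j$, the function $\omega_i(\xi_j)$ vanishes on $W_j-W_{j+1}$ and hence on $E_j$. The matrix $(\omega_i(\xi_j))_{i,j\leq n}$ is therefore unitriangular on $\Sigma_n$. In particular $\Sigma_m=\emptyset$. Near $\Sigma_n$, let $R_{n,0},\dots,R_{n,n}$ be the basis of the span of $\xi_0,\dots,\xi_n$ dual to $\omega_0,\dots,\omega_n$, and write $R_n=R_{n,n}$. Put $Q_0=T_\fY$ and $v_0=v$. On the intersection of $J^\circ$ with this neighborhood of $\Sigma_n$, put
\[Q_{n+1}=\bigcap_{j\leq n}\ker\omega_j,\qquad v_{n+1}=v-\sum_{j\leq n}\lambda_jR_{n,j}.\]
We identify $\det Q_n^\vee$ with $\det\Omega_\fY$ by means of $\omega_0\wedge\dots\wedge\omega_{n-1}$. We have
\begin{equation}\label{eqn:split}
Q_n=\O R_n\oplus Q_{n+1},\qquad v_n=\lambda_n'R_n+v_{n+1},\qquad \lambda_n'=\lambda_n-\sum_{j<n}\lambda_j\,\omega_n(R_{n-1,j}).
\end{equation}

For $n\geq1$, an \emph{$n$-chain} is a sequence of specializations $x_0\leadsto\dots\leadsto x_n$ in $J$ with
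\[x_0\in J^\circ,\qquad x_j\in W_{j-1}-W_j\ \ (0<j<n),\qquad x_n\in W_{n-1}.\]
It ends in $\Sigma_{n-1}$. By composing valuations, we can choose a valuation ring $\mathcal V$ of $\kappa(x_0)$ with primes $\fp_1\subset\dots\subset\fp_n$ centered at $x_1,\dots,x_n$, the last of which is the maximal ideal $\fp$. The next lemma is the reason for the definition \eqref{eqn:tower}.

\begin{lemma}\label{lem:key}
Let $n<m$, and consider an $(n+1)$-chain with such a valuation ring.
\begin{enumerate}
\item If $v_{n+1}$ vanishes at $x_0$, then $x_{n+1}\in W_{n+1}$.
\item If $x_{n+1}\in W_{n+1}$, then $\lambda_n(x_0)\neq0$ and $\lambda_n'(x_0)/\lambda_n(x_0)\in1+\fp$.
\end{enumerate}
\end{lemma}

\begin{proof}
First, for $j\leq l\leq n$, the image of $R_{l,j}$ in $T_{\fY_m}$ vanishes at $x_{j+1}$. Indeed, $\xi_0,\dots,\xi_j$ vanish there, which settles the case $j=l$. If $j<l$, then $x_{j+1}\in E_0\cap\dots\cap E_j$. The matrix defining the dual basis is block triangular at this point, so $R_{l,j}(x_{j+1})$ is again a combination of $\xi_0,\dots,\xi_j$.

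Now evaluate all functions at $x_0$, and let $\ft=\ft_n\mathcal V$, a nonzero principal fractional ideal. For $j<n$ we have $x_{j+1}\in W_j-W_{j+1}$, so $\fl_j=\ft_j$ near this point by \eqref{eqn:tower}. Hence $\lambda_j\in\ft\mathcal V_{\fp_{j+1}}$. In a valuation ring, $\fp_{j+1}\mathcal V_{\fp_{j+1}}=\fp_{j+1}$, and so
\begin{equation}\label{eqn:estimate}
\lambda_j\fp_{j+1}\subset\ft\fp\qquad(j<n).
\end{equation}

In case (1), $v=\sum_{j\leq n}\lambda_jR_{n,j}$ at $x_0$. In a frame of $T_{\fY_n}$ near $x_{n+1}$, the components of $v$ generate $\ft$ and those of $R_{n,j}$ lie in $\fp_{j+1}$. Thus $\ft\subset\ft\fp+\lambda_n\fp$, and $\ft\subset\lambda_n\fp$ by Nakayama's lemma. So $\ft_n\fl_n^{-1}$ vanishes at $x_{n+1}$. As $\fr_n$ also vanishes there, $x_{n+1}\in W_{n+1}$.

In case (2), $\lambda_n$ generates $\fl_n$ near $x_{n+1}$ and $\ft\subset\lambda_n\fp$. For $j<n$, the form $\omega_n$ lies in $\Omega_{\fY_m}$ near $x_{j+1}$, so $\omega_n(R_{n-1,j})\in\fp_{j+1}$. The claim follows from \eqref{eqn:split} and \eqref{eqn:estimate}.
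\end{proof}

We now define residues along chains. For $n\geq1$, let $P_n^+$ be the set of starting points of $n$-chains that end in $W_n$. Let $P_0^+\subset J$ be the set of generizations of points of $W_0$. For $n\geq0$, let $P_n^-$ be the set of starting points of $(n+1)$-chains. These sets are stable under generization, and
\[P_0^+\supset P_0^-\supset P_1^+\supset\dots\supset P_m^+\supset P_m^-=\emptyset.\]
Their cohomology is by definition the colimit over open neighborhoods.

For $F$ closed in $J^\circ$, let $F_n$ be the closed set of endpoints of $n$-chains starting in $F$. Thus $F_1=\overline F\cap W_0$ and $F_{j+1}=\overline{F_j-W_j}\cap W_j$. Let $G\subset F$ be closed. Alternately taking a boundary map and restricting to the complement of the next $W_j$, we obtain
\[\partial^n\colon H^p_{F-G}(J)\to H^{p+n}_{F_n-G_n}(J).\]
This map is compatible with enlarging $F$ and $G$. Suppose that $G$ misses $P_n^+$ and $F$ misses $P_n^-$. Then $F_n\cap W_n$ misses $G_n$ and is open and closed in $F_n$. Projecting onto the corresponding summand and passing to the colimit gives
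\[\Res_n\colon H^p(P_n^+,P_n^-)\to H^{p+n}_{W_n}(J).\]
We let $\Res_0$ be the excision isomorphism. The following properties result from the naturality and anticommutativity of boundary maps.
\begin{enumerate}
\item[(R1)] On $H^*(P_n^-)$ we have $\Res_n\circ\,\partial=\pm\partial^{n+1}$. We normalize the signs of the $\partial^n$ inductively so that the sign is $+$. By right linearity, $\partial^n([z_0]\cdots[z_{n-1}])$ is then locally the class of $S^\circ$, if the $z_i$ are equations of the divisors $D_i$ defining an $n$-stratum $S$.
\item[(R2)] Suppose that $\beta\in H^*_F(P_n^-)$ and that every $(n+1)$-chain starting in $F$ ends in $W_{n+1}$. Then $F$ misses $P_{n+1}^-$, and $\partial^{n+1}\beta=\Res_{n+1}\beta$.
\item[(R3)] The construction applies to $J\times\Theta$ for $\Theta$ open in an affine space. It commutes with restriction to a rational point or to the generic point of $\Theta$.
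\end{enumerate}

The functions $\lambda_0,\dots,\lambda_{n-1}$ are units on $P_n^+$; put $\alpha_n=[\lambda_0]\cdots[\lambda_{n-1}]$. By Lemma~\ref{lem:key}(1), $v_n$ has no zero on $P_n^-$. We can therefore define, in $H^m_{W_0}(J)$,
\[\Phi_n=\Res_n\bigl(\alpha_n\,e(Q_n,v_n)\bigr),\qquad\Psi_n=\Res_n\bigl(\alpha_n\,e(Q_n,R_n)\bigr).\]

\begin{proposition}\label{prop:recursion}
$e(T_\fY,v)=\Psi_0+\dots+\Psi_m$.
\end{proposition}

\begin{proof}
The left side is $\Phi_0$, and $\Phi_m=\Psi_m$ because $P_m^-$ is empty. For $n<m$, Lemma~\ref{lem:difference}, \eqref{eqn:split} and (R1) give
\[\Phi_n-\Psi_n=\partial^{n+1}\bigl(\alpha_n[\lambda_n']\,e(Q_{n+1},v_{n+1})\bigr).\]
By Lemma~\ref{lem:key}(1) and (R2), we may replace $\partial^{n+1}$ by $\Res_{n+1}$. Lemma~\ref{lem:key}(2) applies equally to chains in $J\times\A^1$, and the coordinate $t$ of $\A^1$ lies in their valuation rings. So $\lambda_n+t(\lambda_n'-\lambda_n)$ is a unit on the set $P_{n+1}^+$ of $J\times\A^1$. By (R3) and homotopy invariance, we may replace $\lambda_n'$ by $\lambda_n$. Hence $\Phi_n-\Psi_n=\Phi_{n+1}$.
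\end{proof}

It remains to express $\deg\Psi_n$ in terms of the tower alone. Since $\omega_n(R_n)=1$, Lemma~\ref{lem:dual} gives
\begin{equation}\label{eqn:dualize}
\Psi_n=u_{m-n}\Res_n\bigl(\alpha_n\,e(Q_n^\vee,\omega_n)\bigr),
\end{equation}
where $u_r\in\GW(\Q)$ is a universal unit of rank $(-1)^r$. For $n=0$, Lemma~\ref{lem:log} yields
\begin{equation}\label{eqn:psi0}
\deg\Psi_0=-u_m\sum_{H\neq\emptyset}u_{m-|H|}^{-1}\Bigl\langle\prod_{i\in H}(-\ord_i\fr_0)\Bigr\rangle\chi_d(D_H),
\end{equation}
where $H$ runs over sets of irreducible components of $D$ and $D_H$ is their intersection. For $n\geq1$ we proceed in three steps.

\emph{Step 1: making the residues generic.} Let $D^1,\dots,D^r$ be the ordered boundary divisors of $\fY$. Choose on $J$ a section $\zeta_i$ of $\Omega_\fY(\log D^i)$ with residue $1$, and put $\omega=\omega_n+\sum a_i\zeta_i$, where the $a_i$ are the coordinates of $\A^r$. At each point of $\Sigma_n$, the residue vectors of $\omega_0,\dots,\omega_n$ are linearly independent, because they contain a triangular matrix with positive diagonal. Only finitely many such systems of vectors occur. So $\omega_0,\dots,\omega_{n-1},\omega$ are independent in $\Omega_\fY(\log D)$ on $\Sigma_n\times\Theta$, for some open neighborhood $\Theta$ of the origin. We obtain a class
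\[b=\deg\Res_n\bigl(\alpha_n\,e(Q_n^\vee,\omega)\bigr)\in H^0(\Theta).\]

Let $K=k(a_1,\dots,a_r)$, and let $\mathrm{sp}\colon\GW(K)\to\GW(k)$ be the composite of the specialization maps for the uniformizers $a_1,\dots,a_r$, in this order. It is a $\GW(k)$-algebra map. For a nonzero polynomial $g$, it sends $\br g$ to $\br c$, where $c$ is the coefficient of the lexicographically lowest monomial of $g$. On $H^0(\Theta)$ it is evaluation at the origin. By (R3) and \eqref{eqn:dualize},
\begin{equation}\label{eqn:sp}
\deg\Psi_n=u_{m-n}\,\mathrm{sp}(b_K).
\end{equation}
We compute $b_K$ after base change to $K$.

\emph{Step 2: localizing to the strata.} Near $\Sigma_{n-1}$, the bundle $Q_n^\vee$ extends to the bundle
\[\tilde Q=\Omega_\fY(\log D)/(\omega_0,\dots,\omega_{n-1}).\]
The section $\omega$ of $\tilde Q$ cannot vanish at a point of $\Sigma_{n-1}$ lying on more than $n$ components of $D$. Otherwise, comparing residues would give a nontrivial affine relation over $\Q$ among the $a_i$. So its zeros on $\Sigma_{n-1}\cap W_n$ form a disjoint union of closed subsets of $J_K$, one in each $S^\circ$, where $S$ runs over the $n$-strata. We may compute the corresponding summand of $\Res_n$ in a neighborhood of $S^\circ$.

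Subtract from $\omega$ the constant linear combination of $\omega_0,\dots,\omega_{n-1}$ that cancels its residues along $D_0,\dots,D_{n-1}$, and restrict to $S$. This gives a logarithmic form $\omega_S$, which corresponds to $\omega$ under $\tilde Q|_S\simeq\Omega_S(\log)$. Its residue along a boundary component of $S$ cut out by $D^i$ is $a_i$ plus an affine function, over $\Q$, of the variables attached to $D_0,\dots,D_{n-1}$. Along $S^\circ$, the form $\omega_0\wedge\dots\wedge\omega_{n-1}$ has Poincar\'e residue $p_S=\prod_{j<n}\ord_{D_j}\fr_j$.

The class $e(\tilde Q,\omega)$ extends across $D$, with twist $\det\Omega_\fY\otimes\O(D)$. We compensate by twisting $\alpha_n$ by $\O(D)$, using the canonical section. Right linearity of $\partial^n$ and purity now give
\begin{equation}\label{eqn:strata}
b_K=\sum_S\br{p_S}\deg\bigl(w_S\,e(\Omega_{S^\circ},\omega_S)\bigr).
\end{equation}
Here $w_S\in H^0(S^\circ)$ is untwisted and of weight zero. In terms of local equations $z_i$ of the $D_i$, it is the iterated residue of $\br{z_0\cdots z_{n-1}}[\lambda_0]\cdots[\lambda_{n-1}]$.

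The class $w_S$ is determined by its rank and by its Witt class at the generic point. Its rank is an iterated tame symbol, namely $\det r_S$. Its Witt class is the iterated second residue of $\br{z_0\cdots z_{n-1}}\prod_j(\br{\lambda_j}-1)$. Call $A\subset\{0,\dots,n-1\}$ \emph{even} if $\fl_A=\prod_{j\in A}\fl_j$ has even order along each $D_i$. Only even subsets contribute to this residue. For such a subset, $\fl_A|_{S^\circ}$ is canonically a square, and it is trivialized by $\ell_A=\prod_{j\in A}\ell_j$. The Witt class of $w_S$ is thus $\sum_{A\text{ even}}(-1)^{n-|A|}\br{\ell_A}$. The square roots of $\ell_A$ form an \'etale double cover $S_A^\circ\to S^\circ$, with trace form $\br2(1+\br{\ell_A})$. Consequently
\begin{equation}\label{eqn:weight}
w_S=c_S+\br2\sum_{A\text{ even}}(-1)^{n-|A|}\Tr_{S_A^\circ/S^\circ}(1),
\end{equation}
where $c_S\in\GW(\Q)$ is the element of Witt class $-\sum_{A\text{ even}}(-1)^{n-|A|}$ that makes the total rank $\det r_S$.

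\emph{Step 3: integrating over the strata.} Let $V$ be either $S$ or the desingularization of the normalization of $S$ in some $S_A^\circ$, with the pulled back boundary. Let $\Lambda$ be the boundary of $V$. Its complement $V^\circ$ is $S^\circ$ or $S_A^\circ$. The residue $b_i$ of $\omega_S$ along a component of $\Lambda$ is a nontrivial combination, with nonnegative integer coefficients, of its residues on $S$. It is therefore a nonzero affine function over $\Q$ of $a_1,\dots,a_r$. On a model of $V$ mapping to $J$, Lemmas~\ref{lem:log} and~\ref{lem:dual} give
\begin{equation}\label{eqn:cover}
\deg e(\Omega_{V^\circ},\omega_S)=\sum_Hu^{-1}_{m-n-|H|}\Bigl\langle\prod_{i\in H}(-b_i)\Bigr\rangle\chi_d(\Lambda_H),
\end{equation}
where $H$ runs over sets of components of $\Lambda$, and $\Lambda_\emptyset=V$. For a finite \'etale cover, the Gysin image of $1$ is the trace form \cite[\S5]{Hoyois}. By the projection formula, \eqref{eqn:sp}--\eqref{eqn:cover} therefore express $\deg\Psi_n$ as a combination of the $\chi_d(\Lambda_H)$ with coefficients in $\GW(\Q)$.

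\begin{proof}[Proof of Theorem~\ref{thm:main}]
We have $\chi_d(V)=\Tr_{L/k}(\br d\chi(V/L))$, so $\chi_d$ extends additively to all $L$-varieties by Bittner's theorem \cite{Bittner}. The map $\fY\to\fX$ is the blowup of an ideal supported on $Z$. By weak factorization for regular quasi-excellent formal schemes in characteristic zero \cite{AT}, it is a composite of blowups and blowdowns with regular centers lying over $Z$, through formal schemes projective over $\fX$. A blowup with center $C$ and exceptional divisor $E$ changes the class of the preimage of $Z$ by $[E]-[C]$. By Lemma~\ref{lem:blowup}, it changes $\deg e(T,v)$ by $\chi_d(E)-\chi_d(C)$. With Proposition~\ref{prop:recursion}, this gives
\begin{equation}\label{eqn:total}
\ind_Z=\chi_d(Z)-\chi_d(D)+\sum_{n=0}^m\deg\Psi_n.
\end{equation}

Expand $\chi_d(D)$ by inclusion--exclusion. Expand $\chi_d(Z)=\chi_d(Z_{\mathrm{red}})$ by repeated use of
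\[\chi_d(V)=\chi_d(\tilde V)-\chi_d(\pi^{-1}V_{\mathrm{sing}})+\chi_d(V_{\mathrm{sing}}),\]
where $\pi\colon\tilde V\to V$ is the functorial desingularization and all schemes are taken reduced. The right side of \eqref{eqn:total} becomes a $\GW(\Q)$-linear combination of terms $\chi_d(V)$, with $V$ smooth and projective over $Z$. Over $Z$, define $Y_f$ as the disjoint union of these schemes and $c_f$ as the function given by their coefficients. Then (1) follows from Proposition~\ref{prop:center}, and (3) holds by definition.

For (2), observe that $(Y_f,c_f)$ involves none of the choices made on models, nor the weak factorization. By Lemma~\ref{lem:center}, the formal germ of $f$ at $x$ determines $m$, the ring $\widehat\O_{\fX,x}$, and its derivation $v$. Over an affine open $\operatorname{Spf}R\ni x$ of $\fX$, all our modifications are completions of projective $R$-schemes, and $R\to\widehat\O_{\fX,x}$ is regular because $R$ is excellent. Base change along this map preserves continuous differentials. It also commutes with blowups, reductions, singular loci, normalizations and Temkin's functor. Thus the base changes of the tower, its ordered boundary, the $\ell_j$, and the schemes making up $Y_f$ are obtained by performing the same construction on $(\widehat\O_{\fX,x},v)$.

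Finally, consider the coefficient at a point of $Y_f$. Apart from the index of the term in which it occurs, it depends only on $m$, on the types of the boundary components through the images of that point, on orders of vanishing along them, and on their relative order, which enters through $\mathrm{sp}$. All of these are preserved by the base change. This proves (2).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:rank}]
Take ranks. By \eqref{eqn:psi0}, $\deg\Psi_0=\chi(D)$. By \eqref{eqn:cover}, $\deg e(\Omega_{S^\circ},\omega_S)$ has rank $(-1)^{m-n}\chi(S^\circ)$. So \eqref{eqn:sp} and \eqref{eqn:strata} give $\deg\Psi_n=\sum_S\det(r_S)\chi(S^\circ)$ for $n\geq1$. In characteristic zero, $\chi(S^\circ)$ is the Euler integral of the constructible function $x\mapsto\chi(S_x^\circ)$. Hence \eqref{eqn:total} says that $\ind_Z$ is the Euler integral of \eqref{eqn:mu} over $Z$. Locality follows as above. If $Z$ is a point, $\ind_Z$ is the intersection multiplicity of the graph with the diagonal, which is the length of $Z$.
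\end{proof}

\section{Smooth schemes of fixed points}\label{sec:smooth}

We prove Theorem~\ref{thm:smooth}, working in stable cohomotopy over $B$. Let $Z=X^f$, with normal bundle $N=N_0\oplus N_1$ decomposed according to $\phi=\phi_0\oplus\phi_1$. Let $\epsilon$ be the projector onto $N_0$. At every point of $Z$, the kernel of $\id-df$ is the tangent space of $Z$. So $\id-df$ induces a subbundle inclusion $\psi\colon N\to T_X|_Z$, whose composite with the projection to $N$ is $\phi$.

Any subbundle inclusion $\psi'\colon N\to T_X|_Z$ induces a map of Thom spectra. Desuspending by $N$ and using $0\to T_Z\to T_X|_Z\to N\to0$, we obtain a class $e(\psi')\colon\1_Z\to S^{T_Z}$. By \eqref{eqn:trace} and the naturality of the purity isomorphism \cite[Proposition A.4]{Hoyois}, the trace of $\Sigma^\infty_+f$ is the pushforward of $e(\psi)$ to $B$. In view of \eqref{eqn:GB}, it suffices to prove that $e(\psi)=\br{\phi_1}e(T_Z)$.

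This can be checked on the vector bundle torsor of splittings $\sigma\colon N\to T_X|_Z$, since pullback to it is fully faithful. Put
\[\psi_t=\psi+t\sigma\epsilon,\qquad t\in\A^1.\]
This map is injective on every fiber. For $t=0$ it is $\psi$, and for $t\neq0$ its normal component $(\phi_0+t)\oplus\phi_1$ is invertible. Thus $e(\psi)=e(\psi_1)$. As $\psi_1(\phi+\epsilon)^{-1}$ is a splitting, $e(\psi_1)=\br{\phi+\epsilon}e(T_Z)$. Finally, $\br{\phi+\epsilon}=\br{1+\phi_0}\br{\phi_1}$, and the homotopy $1+t\phi_0$ shows that the first factor is $1$.

Over a field, $\End(N)$ is finite-dimensional because $Z$ is proper. So $\phi$ satisfies a nonzero polynomial with constant coefficients, which gives the required decomposition. This completes the proof of Theorem~\ref{thm:smooth}.

\appendix
\section{Lemmas on Euler classes}\label{app}

In the first two lemmas, $V$ is a vector bundle of rank $r$ on a regular $k$-scheme $J$, and $J'\subset J$ is open.

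\begin{lemma}\label{lem:difference}
Let $s$ and $R$ be nowhere vanishing sections of $V$ on $J'$. Let $F\subset J'$ be the zero scheme of the image $\bar s$ of $s$ in $Q=V/\O R$, and write $s=\lambda R$ on $F$. Then
\[e(V,s)-e(V,R)=\partial\bigl([\lambda]\,e(Q,\bar s)\bigr).\]
\end{lemma}

\begin{proof}
The left side is the boundary of the Euler class of $(1-t)R+ts$ in $H^r(J'\times\A^1,J'\times\{0,1\})\simeq H^{r-1}(J')$. To compute this class, pass to the torsor over $J'$ of splittings $V=\O R\oplus Q$. Then $s=(\lambda,\bar s)$ and the section is $(1-t+t\lambda,t\bar s)$. The linear homotopy to $(1-t+t\lambda,\bar s)$ has no zeros at $t=0$ or $t=1$. The class of the latter section has support in $F$, so by excision we may assume that $\lambda$ is a unit. It is then the product of the relative class of $1-t+t\lambda$, which is $[\lambda]$, with $e(Q,\bar s)$.
\end{proof}

The next lemma is a relative form of the comparison between the Euler classes of a bundle and its dual in \cite{Levine}.

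\begin{lemma}\label{lem:dual}
There is a unit $u_r\in\GW(\Q)$ of rank $(-1)^r$, depending only on $r$, such that $e(V,R)=u_r\,e(V^\vee,\omega)$ whenever $R$ and $\omega$ are sections over $J'$ with $\omega(R)=1$.
\end{lemma}

\begin{proof}
Let $C\subset V\oplus V^\vee$ be the quadric on which the pairing is $1$. It is a vector bundle torsor over both $V-0$ and $V^\vee-0$. So $(V\oplus V^\vee)/C$ is equivalent to both Thom spaces, and the two Thom classes on it differ by a unit of $H^0(J)$. This unit can be computed at the generic points of $J$, where $V$ is trivial. It is therefore the image of the unit $u_r$ obtained for the trivial bundle over $\Q$. Pulling back along $(R,\omega)$ proves the formula. The rank is determined by $c_r(V^\vee)=(-1)^rc_r(V)$.
\end{proof}

In the last two lemmas, $J$ is a model of a smooth formal scheme $\fV$ of dimension $m$, and $T$ and $\Omega$ are the tangent and cotangent bundles of $\fV$. We use the following remark. For $W\subset J$ closed, an identity in $H^m_W(J)$ can be checked after replacing $J$ by $J\times\A^N$ and then removing a closed subset whose intersection with $W\times\A^N$ has codimension greater than $m$. Indeed, both restriction maps are injective, by \S\ref{sec:review}.

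\begin{lemma}\label{lem:blowup}
Suppose that the preimage $W\subset J$ of $Z$ is nowhere dense. Let $\pi\colon\fV'\to\fV$ be the blowup of a smooth scheme $C$ lying over $Z$, with exceptional divisor $E$. For a nowhere vanishing section $s$ of $T$ on $J-W$,
\[\deg e(T_{\fV'},s)-\deg e(T,s)=\chi_d(E)-\chi_d(C).\]
\end{lemma}

\begin{proof}
We show that $\pi_*e(T_{\fV'},s)-e(T,s)\in H^m_W(J)$ is the difference of the Gysin images of $e(T_E)$ and $e(T_C)$. Choose a section $w$ of $I_CT$ on $J$ whose derivative $N_C\to T|_C$ splits the projection to $N_C$. On $J\times\A^N$, add to $w$ the universal linear combination of generators of $I_C^2T$. The zero scheme of $w$ is now the disjoint union of $C$ and a closed subset that meets $W$ in codimension greater than $m$. Remove the latter.

Then $w$ has no zero off $W$. By Lemma~\ref{lem:difference}, replacing $s$ by $w$ changes both Euler classes by the boundary of the same class on $J-W$. Since $\pi_*$ commutes with boundaries, their difference is unchanged. The excess formula identifies $e(T,w)$ with the Gysin image of $e(T_C)$.

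In coordinates $(x,y)$ with $C=\{y=0\}$, we have $w=\sum y_i\partial_{y_i}+O(y)\partial_x+O(y^2)\partial_y$. In the chart $z=y_1$, $y_i'=y_i/y_1$, this becomes $(z+O(z^2))\partial_z+O(z)\partial_{y'}+O(z)\partial_x$. So $w$ is a section of $T_{\fV'}$ with zero scheme $E$, and its derivative is again a splitting. Hence $e(T_{\fV'},w)$ is the Gysin image of $e(T_E)$.
\end{proof}

\begin{lemma}\label{lem:log}
Let $D\subset\fV$ be a simple normal crossings divisor with irreducible components $D_i$. Let $\omega$ be a section of $\Omega(\log D)$ on $J$ whose residues are nonzero constants $b_i$. The component along $D$ of $e(\Omega,\omega)\in H^m_{D\sqcup\{\omega=0\}}(J)$ is
\[\kappa(\omega)=-\sum_{H\neq\emptyset}\Bigl\langle\prod_{i\in H}(-b_i)\Bigr\rangle\iota_{H*}e(\Omega_{D_H}),\]
where $\iota_H$ is the inclusion of $D_H=\bigcap_{i\in H}D_i$. Consequently, the other component has image $e(\Omega)-\kappa(\omega)$ in $H^m(J)$. The same holds after base change to $k(a_1,\dots,a_r)$.
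\end{lemma}

\begin{proof}
A linear homotopy shows that $\kappa(\omega)$ depends only on the residues. Write $D=D_1\cup D'$ and $\omega=b_1\zeta+\omega'$, where $\zeta$ is a section of $\Omega(\log D_1)$ with residue $1$, and $\omega'$ is a section of $\Omega(\log D')$. Let $F_1$ be the zero scheme of $\omega'|_{D_1}$ in $\Omega_{D_1}(\log D')$. It is disjoint from $D'$. By induction on $m$ and on the number of components, it suffices to prove that
\begin{equation}\label{eqn:step}
\kappa(\omega)-\kappa(\omega')=-\br{-b_1}\,\iota_{1*}e_{F_1}(\Omega_{D_1},\omega'),
\end{equation}
where the subscript denotes the component along $F_1$.

Pass to $J\times\A^N$ and add to $\omega$ and $\omega'$ the universal linear combination of generators of $\Omega$. The zero scheme of $\omega'$ in $\Omega(\log D')$ then misses $D'$ and meets $D_1$ in codimension $m+1$. Remove it, together with the zero scheme of $\omega$, which misses $D$. By Lemma~\ref{lem:difference}, the left side of \eqref{eqn:step} is the boundary of $[\lambda]\,e(\Omega/\O\omega',\omega)$. This class is supported on the locus $F\subset J-D$ where $\zeta=\nu\omega'$ for some scalar $\nu$, and there $\lambda=1+b_1\nu$.

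On $D_1-F_1$, the forms $\zeta$ and $\omega'$ are independent in $\Omega(\log D)$. So $\overline F\cap D$ is the disjoint union of a closed subset of $D'-D_1$ and a closed subset of $F_1$. Near the first, $\nu$ is a regular function on $\overline F$, and comparing residues shows that it vanishes on $D'$. There $\lambda$ extends to a unit with value $1$, so this part contributes nothing to the boundary.

Near $F_1$, write $\Omega=\O(-D_1)\zeta\oplus\Omega'$. Such a splitting exists near $D_1$ on the original affine scheme. Then $\omega'=z\zeta+p$, with $p$ in $\Omega'$. Since $\omega'$ has no zero, $z$ is an equation of $D_1$ near $F_1$. We have $\lambda=1+b_1/z$, and the image of $\omega$ in $\Omega/\O\omega'\simeq\Omega'$ is $-(b_1/z)p$. The Steinberg relation gives $\br{-b_1/z}[1+b_1/z]=[1+b_1/z]$. Our class is therefore
\[[1+b_1/z]\,e(\Omega',p)=\bigl([z+b_1]-\br{-(z+b_1)}[z]\bigr)\,e(\Omega',p),\]
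and its boundary is the right side of \eqref{eqn:step}.
\end{proof}

\end{document}
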